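\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title[On the Content of the Besicovitch--Davies Theorem]
{On the Computational Content\\ of the Besicovitch--Davies Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb N}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\TT{{\mathcal T}}
\def\In{\subseteq}
\def\BES{{\sf BES}}
\def\RCA{{\sf RCA}_0}
\def\WWKL{{\sf WWKL}_0}
\def\WKL{{\sf WKL}_0}
\def\ACA{{\sf ACA}_0}
\def\ATR{{\sf ATR}_0}
\def\leqW{\leq_{\rm W}}
\def\equivW{\equiv_{\rm W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

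\begin{document}

\begin{abstract}
The theorem of Besicovitch and Davies says that an analytic set of infinite
$s$--dimensional Hausdorff measure has a compact subset of positive and finite
measure. We determine its strength. For closed sets it is equivalent to $\ACA$,
which answers a question of Gruner and Reimann. The upper bound extends to all
compact metric spaces, a case that they also left open, and exactly one Turing jump
is needed to find the subset. For $G_\delta$ sets and for analytic sets in Cantor
space the theorem is equivalent to $\ATR$. The main tool is the Baire Category
Theorem, applied inside closed sets for which a jump provides positive information.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many arguments in geometric measure theory begin by replacing a set of infinite
Hausdorff measure by a subset of positive and finite measure. Besicovitch \cite{Bes52}
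justified this step for closed subsets of Euclidean space, Davies \cite{Dav52} for
analytic subsets, and Howroyd \cite{How95} in general metric spaces.

\begin{theorem}[Besicovitch, Davies, Howroyd]
\label{thm:classical}
Let $X$ be a compact metric space and $s>0$. Every analytic set $A\In X$ with
$\HH^s(A)=\infty$ contains a compact set $E$ with $0<\HH^s(E)<\infty$.
\end{theorem}

One can ask which axioms are needed to prove this, and how hard it is to compute $E$.
The answer depends on the class from which $A$ is taken. For closed sets we
formulate the computational question as follows (see Section~\ref{sec:prelim} for
the terminology).

\begin{definition}[Besicovitch problem]
Let $X$ be a computably compact metric space and let $s>0$ be computable. The problem
$\BES^s_X$ takes as input a closed set $F\In X$ with $\HH^s(F)=\infty$. It returns a
closed set $E\In F$, a positive lower bound for the Hausdorff content of $E$, and an
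upper bound for $\HH^s(E)$. Both sets are given by negative information.
\end{definition}

Kjos-Hanssen and Reimann \cite{KR14} showed that a $\Sigma^1_1$ subset of $2^\IN$ of
positive measure has a closed subset of positive measure that is $\Pi^0_1$ in
Kleene's $\mathcal O$. They also showed that hyperarithmetic parameters do not suffice,
even for $\Pi^0_2$ sets. The closest earlier work is that of Gruner and
Reimann \cite{GR26}, who proved the following.

\begin{fact}
For closed subsets of $2^\IN$, Theorem~\ref{thm:classical} is provable in $\ACA$, and
$E$ can be computed from the jump of the given set. This case of the theorem implies
$\WWKL$, and it implies $\WKL$ if more structure is required of $E$.
\end{fact}

They left two problems open: whether this case is equivalent to $\ACA$
\cite[Section~1]{GR26}, and how to obtain a good upper bound for arbitrary compact
metric spaces \cite[Section~2.2]{GR26}. Our first result settles both.

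\begin{theorem}[Closed sets]
\label{thm:closed}
\leavevmode
\begin{enumerate}
\item $\ACA$ proves Theorem~\ref{thm:classical} for closed subsets of all compact metric
spaces. Moreover, $\BES^s_X\leqW\lim$ for every computably compact $X$ and every
computable $s>0$.
\item Over $\RCA$, Theorem~\ref{thm:classical} for closed subsets of $2^\IN$ and any one
$s\in(0,1)$ implies $\ACA$. If $s\in(0,1)$ is computable, then $\BES^s_{2^\IN}\equivW\lim$.
\end{enumerate}
\end{theorem}

Our second result classifies the theorem of Davies.

\begin{theorem}[Analytic sets]
\label{thm:analytic}
Over $\WKL$ the following are equivalent for every $s\in(0,1)$:
\begin{enumerate}
\item $\ATR$,
\item Theorem~\ref{thm:classical} for analytic subsets of $2^\IN$ and the exponent $s$,
\item Theorem~\ref{thm:classical} for $G_\delta$ subsets of $2^\IN$ and the exponent $s$.
\end{enumerate}
\end{theorem}

We use an idea from the study of the Baire Category Theorem by Brattka, Hendtlass
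and Kreuzer \cite{BHK18}, namely that the category argument itself is
computable, and that the cost of applying it lies in a change of information on
closed sets, which a jump accounts for. Gruner and Reimann argue by category in a
space of subtrees, which depends on the net structure of Cantor space. We argue in a
space of measures, which is available for every compact metric space. Our lower bound resembles a construction
in \cite[Section~10]{BHK18}, which encodes a limit computable object in a closed set
by means of blocks of zeros. We use such blocks to control the scales at which a set
can be covered cheaply.

In Section~\ref{sec:frostman} we set up the space of Frostman measures, and in
Section~\ref{sec:generic} we show that a generic member of it yields a subset of
finite measure. Section~\ref{sec:zeros} contains the matching lower bound.
In Section~\ref{sec:analytic} we reduce analytic sets to closed sets in $\ATR$, and
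in Section~\ref{sec:Gdelta} a second category argument gives the reversal.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Hausdorff Measure}

Fix $s>0$. The {\em weight} of an open ball of radius $r$ is $r^s$, and the weight of a
family of balls is the sum of their weights. An {\em $n$--cover} is a countable cover by
open balls of radius at most $2^{-n}$. In $2^\IN$ we use cylinders instead: $[\sigma]$ has
weight $2^{-s|\sigma|}$, and an $n$--cover consists of cylinders with $|\sigma|\geq n$.
These conventions change Hausdorff measure by at most a constant factor, which does
not affect Theorem~\ref{thm:classical}.

We call $C$ an {\em upper bound} for $\HH^s(A)$ if for every $n$ there is an $n$--cover of
$A$ of weight less than $C$. We write $\HH^s(A)=\infty$ if there is no upper bound.
We say that $A$ has {\em content at least $c$} if every cover of $A$ has weight at least $c$,
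and we write $\HH^s(A)>0$ if this holds for some $c>0$. This is the usual meaning: if
all $n$--covers have weight at least $c$, then the content is at least $\min(c,2^{-sn})$.
In particular, $\HH^s(A)=\infty$ implies $\HH^s(A)>0$.

\subsection*{Second-Order Arithmetic}

We follow Simpson \cite{Sim09}. In $\RCA$ we adopt the conventions of \cite{GR26}.
A closed subset of $2^\IN$ is given by a tree, and a closed subset of it by a subtree.
Only finite covers are considered, and a finite set $V$ of strings {\em covers} a tree if,
for some $L$, every string of length $L$ in the tree extends a member of $V$.
In $\WKL$ the Heine--Borel theorem shows that this agrees with the definitions above.
A $G_\delta$ set is given by a $\Pi^0_2$ formula with parameters, and an analytic set is the
projection of the set of paths of a tree on $2\times\IN$. We need two standard
characterizations \cite[Lemma~III.1.3 and Theorem~V.5.2]{Sim09}.

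\begin{fact}
\label{fact:systems}
Over $\RCA$ the following hold.
\begin{enumerate}
\item $\ACA$ is equivalent to the statement that the range of every injection
$a:\IN\to\IN$ exists.
\item $\ATR$ is equivalent to the statement that for every sequence $(T_i)_i$ of trees on
$\IN$, each with at most one path, the set $\{i:T_i\text{ has a path}\}$ exists.
\end{enumerate}
\end{fact}

\subsection*{Information on Closed Sets}

A computable metric space is {\em computably compact} if one can compute, for each $k$,
a finite set $Z_k$ of points from its dense sequence such that every point is within
$2^{-k}$ of $Z_k$. {\em Negative information} on a closed set is a list of rational open balls
that exhaust its complement. {\em Positive information} is a list of the rational open balls
that meet it.

For Weihrauch reducibility $\leqW$ see \cite{BHK18}. We only use that $f\leqW\lim$ holds
if and only if a name of a solution can be computed uniformly from the jump of a name
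of the input, and that computing the range of an injection is equivalent to $\lim$.

The next lemma is the computable Baire Category Theorem \cite{Bra01} preceded by a
change of information, as in \cite{BHK18}. For Cantor space it is the version used in
\cite{GR26}.

\begin{lemma}[Baire category in closed subspaces]
\label{lem:baire}
Let $Y$ be computably compact. Suppose that we are given a non-empty closed set
$M\In Y$ by negative information, and lists of rational balls for open sets $O_n$ such
that each $O_n\cap M$ is dense in $M$. Then a point of $M\cap\bigcap_nO_n$ can be computed
uniformly from the jump of these data.
\end{lemma}
\begin{proof}
By compactness, it is a $\Pi^0_1$ question whether a closed rational ball meets $M$.
So the jump computes positive information on $M$. With this information, search for
rational open balls $D_n$ of radius at most $2^{-n}$ that meet $M$, such that the closure of
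$D_{n+1}$ is formally included in $D_n$ and in one of the balls listed for $O_n$. Each search
ends by density. The centers converge to a point as required.
\end{proof}

\section{Frostman Measures}
\label{sec:frostman}

In this section and the next, $X$ is computably compact, $F\In X$ is a closed set given
by negative information, and $s>0$ is computable. All arguments relativize.

It is convenient to put measures on names of points. Let $\Omega:=\prod_kZ_k$. Let
$P\In\Omega$ be the set of all $p$ such that $d(p_k,p_{k+1})\leq2^{1-k}$ for all $k$ and such
that the limit $\varphi(p):=\lim_kp_k$ belongs to $F$. Then $\varphi$ maps $P$ onto $F$, and
\[d(\varphi(p),p_k)\leq4\cdot2^{-k}\qquad(p\in P).\]
Negative information on $P$ can be computed from negative information on $F$.

Fix relations $\sim_k$ on $Z_k$, decidable uniformly in $k$, with
\[d(z,z')\leq6\cdot2^{-k}\Longrightarrow z\sim_kz'\Longrightarrow d(z,z')<7\cdot2^{-k}.\]
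For $z\in Z_k$ we call the clopen set $N=\{p\in\Omega:p_k\sim_kz\}$ a {\em test set} of
{\em level} $k$, and we regard $k$ and $z$ as part of its description. We put
$w(N):=2^{-sk}$, and we let $B_N$ be the open ball of radius $33\cdot2^{-k}$ about $z$.
Every cylinder of $\Omega$ of length $k+1$ is contained in a test set of level $k$.

\begin{lemma}[Test sets]
\label{lem:test}
\leavevmode
\begin{enumerate}
\item If $B$ is a ball of radius at most $2^{-k}$, then $\varphi^{-1}(B)$ is contained in a test set
of level $k$.
\item Every finite family $\NN$ of test sets has a subfamily $\NN'$ such that the sets $N\cap P$,
$N\in\NN'$, are pairwise disjoint and the balls $B_N$, $N\in\NN'$, cover $\varphi(P\cap\bigcup\NN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $z\in Z_k$ within $2^{-k}$ of the center of $B$. If $\varphi(p)\in B$, then
$d(p_k,z)\leq(4+1+1)2^{-k}$.

(2) This is the Vitali selection. Go through $\NN$ in order of increasing level, and keep a
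set if it has no point of $P$ in common with any set kept so far. If $N$ is given by $k$ and $z$,
then all points of $\varphi(N\cap P)$ have distance less than $11\cdot2^{-k}$ from $z$.
A discarded set $N'$ shares a point of $P$ with a kept set $N$ whose level $k$ is at most
that of $N'$. So all points of $\varphi(N'\cap P)$ have distance less than $(11+22)2^{-k}$ from
the center of $B_N$.
\end{proof}

We identify a probability measure on $\Omega$ with its values on cylinders. These measures
form a computably compact space.

\begin{definition}[Frostman measures]
For an integer $b\geq1$ let $M_b$ be the set of probability measures $\mu$ on $\Omega$ such that
$\mu(P)=1$ and $\mu(N)\leq b\,w(N)$ for every test set $N$.
\end{definition}

The set $M_b$ is closed, and negative information on it can be computed from $F$ and $b$.
Lemma~\ref{lem:test}(1) implies that for $\mu\in M_b$ and every ball $B$ of radius $r$ we have
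\begin{equation}
\label{eq:mass}
\mu(\varphi^{-1}(B))\leq b\,2^sr^s.
\end{equation}
Indeed, this is trivial for $r>1$, and otherwise we choose $k$ with $2^{-k-1}<r\leq2^{-k}$.
The next statement is Frostman's Lemma for compact metric spaces, which is due to
Howroyd \cite{How95}. We give a proof that only needs a finite maximization.

\begin{proposition}[Frostman's Lemma]
\label{prop:frostman}
If $F$ has content at least $c>0$ and $b\geq33^s/c$, then $M_b\neq\emptyset$.
\end{proposition}
\begin{proof}
Fix $L$, and consider the cylinders of length $L+1$ that meet $P$. Assign non-negative
masses to them such that each test set $N$ of level at most $L$ receives mass at most
$b\,w(N)$, and such that the total mass $m$ is maximal. Call such an $N$ {\em tight} if it receives
mass exactly $b\,w(N)$. Each of our cylinders lies in a tight set, since otherwise its mass
could be increased.

Apply Lemma~\ref{lem:test}(2) to the tight sets. We obtain a family $\NN'$ of tight sets, no two
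of which contain the same one of our cylinders, such that the balls $B_N$ cover $F$. Hence
\[c\leq\sum_{N\in\NN'}33^sw(N)\leq33^sm/b,\]
and so $m\geq1$. Divide all masses by $m$, and place the mass of each cylinder on a point
of $P$ in it. This gives a probability measure on $P$ that satisfies the constraints of
level at most $L$. Since $L$ was arbitrary, compactness yields a member of $M_b$.
\end{proof}

\section{Generic Frostman Measures}
\label{sec:generic}

We now show that a generic member of $M_b$ is concentrated on a set of finite Hausdorff
measure. Let $O_n$ be the set of $\mu\in M_b$ for which there is a finite family $\BB$ of
rational open balls of radius at most $2^{-n}$ such that
\begin{equation}
\label{eq:On}
\BB\text{ has weight less than }2\cdot33^s/b
\quad\text{and}\quad
\mu\left(\varphi^{-1}\left(\textstyle\bigcup\BB\right)\right)>1-2^{-n-2}.
\end{equation}
The set $\varphi^{-1}(\bigcup\BB)$ is the intersection of $P$ with a c.e.\ open set. So
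\eqref{eq:On} is semidecidable for $\mu\in M_b$, and $O_n$ is the intersection of $M_b$ with a
c.e.\ open set, uniformly in $n$ and $b$.

The following proof is a local form of the extreme point argument of
Howroyd \cite{How95} (see also \cite[Chapter~8]{Mat95}).

\begin{proposition}[Density]
\label{prop:density}
Each $O_n$ is dense in $M_b$.
\end{proposition}
\begin{proof}
Let $\mu\in M_b$ and $m\geq n+6$. Let $M'$ be the set of all $\nu\in M_b$ that agree with $\mu$ on
all cylinders of length $m+1$. It suffices to show that $M'$ meets $O_n$. The function
\[Q(\nu):=\sum_\sigma2^{-|\sigma|}\nu([\sigma])^2\]
is continuous and strictly convex. Let $\nu$ be a point of the compact set $M'$ at which $Q$
is maximal. Call a test set $N$ {\em heavy} if its level exceeds $m$ and $\nu(N)>b\,w(N)/2$.
Let $G$ be the closed set of points that lie in no heavy set.

We claim that $\nu(G)=0$. Suppose not, and let $\nu_G$ be the restriction of $\nu$ to $G$.
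Some cylinder $[\tau]$ of length $m+1$ has positive $\nu_G$--measure. Cylinders of length $k+1$
have measure at most $b\,2^{-sk}$, which tends to $0$. Hence there are disjoint cylinders
$[\sigma_0],[\sigma_1]\In[\tau]$ of positive $\nu_G$--measure. Let $\varepsilon$ be the smaller of these two
measures, and consider the non-zero signed measure
\[\xi:=\varepsilon\,\frac{\nu_G|_{[\sigma_0]}}{\nu_G([\sigma_0])}
      -\varepsilon\,\frac{\nu_G|_{[\sigma_1]}}{\nu_G([\sigma_1])}.\]
We have $|\xi|\leq\nu_G$, and $\xi$ has total mass zero on each cylinder of length $m+1$.
So $\nu\pm\xi$ are probability measures on $P$ that agree with $\mu$ on these cylinders.
They satisfy the constraint for every test set $N$:
\begin{itemize}
\item If $N$ has level at most $m$, then $\xi(N)=0$, since $N$ is a union of cylinders of length $m+1$.
\item If $N$ is heavy, then $\xi(N)=0$, since $N\cap G=\emptyset$.
\item Otherwise $(\nu\pm\xi)(N)\leq2\nu(N)\leq b\,w(N)$.
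\end{itemize}
Thus $\nu\pm\xi\in M'$. By strict convexity one of these two measures has a larger value of $Q$
than $\nu$. This contradiction proves the claim.

By the claim, there is a finite family $\NN$ of heavy sets with $\nu(\bigcup\NN)>1-2^{-n-2}$.
Choose $\NN'$ by Lemma~\ref{lem:test}(2), and let $\BB:=\{B_N:N\in\NN'\}$. These balls have
radius at most $33\cdot2^{-m}\leq2^{-n}$, and $\varphi^{-1}(\bigcup\BB)$ contains $P\cap\bigcup\NN$. Finally,
\[\sum_{N\in\NN'}33^sw(N)<\frac{2\cdot33^s}{b}\sum_{N\in\NN'}\nu(N)\leq\frac{2\cdot33^s}{b}.\]
Hence $\nu\in O_n$.
\end{proof}

This gives Theorem~\ref{thm:closed}(1), under a weaker hypothesis that we will need later.

\begin{theorem}[Upper bound]
\label{thm:upper}
If $\HH^s(F)>0$, then the jump of a name of $F$ uniformly computes negative information on
a closed set $E\In F$, a positive lower bound for its content, and an upper bound for
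$\HH^s(E)$. The existence of such a set $E$ is provable in $\ACA$, for every $s>0$ and every
closed set $F$ with $\HH^s(F)>0$ in a compact metric space.
\end{theorem}
\begin{proof}
The jump decides whether $M_b$ is empty, so by Proposition~\ref{prop:frostman} it finds $b$
with $M_b\neq\emptyset$. By Proposition~\ref{prop:density} and Lemma~\ref{lem:baire}, the same
jump computes a measure $\mu\in\bigcap_nO_n$. For each $n$ search for a family $\BB_n$ that
witnesses $\mu\in O_n$. Let $K_n$ be the union of the corresponding closed balls, and put
\[E:=F\cap\bigcap_nK_n.\]
Negative information on $E$ is computable from $F$ and $(\BB_n)_n$.

By \eqref{eq:On} we have $\mu(\varphi^{-1}(E))\geq1-\sum_n2^{-n-2}=1/2$. So \eqref{eq:mass} shows
that $E$ has content at least $2^{-s-1}/b$. Doubling the radii in $\BB_{n+1}$ gives an $n$--cover
of $E$ of weight less than $2\cdot66^s/b$, which is therefore an upper bound for $\HH^s(E)$.

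The argument goes through in $\ACA$. A compact metric space in the sense of \cite{Sim09}
comes with the nets $Z_k$. Measures are real-valued functions on strings, and only open and
closed sets are measured, so $\nu_G$ and $\xi$ are arithmetical in $\nu$. The remaining tools are
the Heine--Borel theorem, the existence of maxima of continuous functions on non-empty
closed subsets of compact spaces, and recursion on $\IN$ with an arithmetical oracle. All of
these are available in $\ACA$.
\end{proof}

\section{Blocks of Zeros}
\label{sec:zeros}

In this section we prove Theorem~\ref{thm:closed}(2). We work in $\RCA$ and fix $s\in(0,1)$.
For $I\In\IN$ put
\[S_I:=\{\sigma\in2^{<\IN}:\sigma(i)=0\text{ for all }i<|\sigma|\text{ with }i\notin I\},
\qquad v(k):=|I\cap[0,k)|-sk.\]
The strings of length $k$ in $S_I$ have total weight $2^{v(k)}$. We choose $I$ so that the local
minima of $v$ record the values of an injection.

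\begin{lemma}[Blocks of zeros]
\label{lem:blocks}
For every injection $a:\IN\to\IN$ there are a set $I$ and numbers $0=k_0<k_1<\cdots$,
uniformly computable from $a$ and $s$, such that $|v(k_{t+1})-a(t)|\leq1$ for all $t$ and
$v(k)\to\infty$.
\end{lemma}
\begin{proof}
Choose integers $q(k)$ with $|q(k)-sk|\leq1$, and let $u(k):=|I\cap[0,k)|-q(k)$. Then
$|u(k)-v(k)|\leq1$. Given $k_t$, put the numbers $k_t,k_t+1,\ldots$ into $I$ until a position
$k>k_t$ with $u(k)\geq a(t)$ is reached. Then leave numbers out of $I$, possibly none, until a
position $k$ with $u(k)\leq a(t)$ is reached, and let $k_{t+1}$ be this position. Each step raises
$v$ by $1-s$ in the first phase and lowers it by $s$ in the second, so both phases end.

Clearly $v(k_{t+1})\leq a(t)+1$. If the second phase is empty, then $u(k_{t+1})=a(t)$.
Otherwise $u(k_{t+1}-1)\geq a(t)+1$. In either case $v(k_{t+1})\geq a(t)-1$.
For $k_t\leq k\leq k_{t+1}$ we have $v(k)\geq\min(v(k_t),v(k_{t+1}))$. Finally, $\RCA$ proves that
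an injection tends to infinity, and hence so does $v$.
\end{proof}

\begin{proposition}[Decoding]
\label{prop:decoding}
Let $a$ and $I$ be as in Lemma~\ref{lem:blocks}. Then $\HH^s(S_I)=\infty$. If $S\In S_I$ is a
subtree with content at least $c>0$ and with upper bound $C$, then the range of $a$ is
uniformly computable from $S$, $a$, $s$, $c$ and $C$.
\end{proposition}
\begin{proof}
For $\sigma\in S_I$ let $\pi(\sigma):=2^{-|I\cap[0,|\sigma|)|}$. This is the proportion of the strings in $S_I$ of
any greater length that extend $\sigma$. The weight of $\sigma$ is $2^{v(|\sigma|)}\pi(\sigma)$.
If $V\In S_I$ is a finite cover of $S_I$, then $\sum_{\sigma\in V}\pi(\sigma)\geq1$. So if $v(k)\geq y$ for all
$k\geq n$, then every $n$--cover of $S_I$ has weight at least $2^y$. As $v\to\infty$, we obtain
$\HH^s(S_I)=\infty$.

Fix $D\in\IN$ with $C2^{-D}<c$. Given $y\in\IN$, search for a finite cover $V\In S_I$ of $S$ of
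weight less than $C$ such that
\[v(|\sigma|)>y+1+D\quad\text{for all }\sigma\in V.\]
These are $\Sigma^0_1$ conditions. The search ends, since $v\to\infty$ and $S$ has $n$--covers of
weight less than $C$ for all $n$. Let $L$ be the largest length of a string in $V$.

Suppose that $a(t)=y$ for some $t\geq L$, and let $j:=k_{t+1}$. Then $j>L$ and $v(j)\leq y+1$.
Replace each $\sigma\in V$ by all its extensions of length $j$ in $S_I$. This multiplies the weight
of $\sigma$ by $2^{v(j)-v(|\sigma|)}<2^{-D}$. The result is a cover of $S$ of weight less than
$C2^{-D}<c$, a contradiction. Hence $y$ is in the range of $a$ if and only if $a(t)=y$ for some
$t<L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(2)]
Given an injection $a$, apply Theorem~\ref{thm:classical} to $S_I$. By
Proposition~\ref{prop:decoding} and $\Delta^0_1$ comprehension the range of $a$ exists, so $\ACA$
holds by Fact~\ref{fact:systems}. Negative information on a closed subset of $[S_I]$ can be
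converted computably into a subtree of $S_I$. So for computable $s$ the same proposition shows
$\lim\leqW\BES^s_{2^\IN}$. The converse reduction follows from Theorem~\ref{thm:upper}.
\end{proof}

The tree $S_I$ has no dead ends, so we have both positive and negative information on
$[S_I]$. Letting $a$ enumerate the halting problem we obtain the following.

\begin{corollary}
For every computable $s\in(0,1)$ there is a computable tree $S\In2^{<\IN}$ without dead ends
such that $\HH^s([S])=\infty$, and such that negative information on any closed $E\In[S]$ with
$0<\HH^s(E)<\infty$ computes $\emptyset'$.
\end{corollary}

\begin{corollary}
\label{cor:Fsigma}
Over $\WKL$, for every $s\in(0,1)$, Theorem~\ref{thm:classical} for $F_\sigma$ subsets of $2^\IN$ is
equivalent to $\ACA$.
\end{corollary}
\begin{proof}
The reversal follows from the case of closed sets. In $\ACA$, let $\bigcup_nF_n$ have content at
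least $c>0$, where the $F_n$ are closed. Not every $F_n$ can have a finite cover of weight less
than $c\,2^{-n-1}$. So $\HH^s(F_n)>0$ for some $n$, and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Analytic Sets}
\label{sec:analytic}

We now prove in $\ATR$ that an analytic set of positive content has a closed subset of
positive content. The classical background is the capacitability theorem of
Choquet \cite{Cho55}. What we need is a version of its argument in which covers are
produced by an arithmetical operation.

Fix $s\in(0,1)$. For clopen $Q\In2^\IN$ let $\kappa(Q)$ be the least weight of a finite cover of $Q$.
For open $U$ let $\kappa(U)$ be the supremum of $\kappa(Q)$ over all clopen $Q\In U$. This number is
arithmetical in $s$ and a code of $U$. By compactness, $\kappa$ commutes with increasing unions of
open sets. Since $t\mapsto t^s$ is subadditive, we have $\kappa([\sigma])=2^{-s|\sigma|}$. A cover of a subset of
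$[\sigma]$ either uses a prefix of $\sigma$ or splits into two covers. Hence
\begin{equation}
\label{eq:recursion}
\kappa(U\cap[\sigma])=\min\left\{2^{-s|\sigma|},\ \kappa(U\cap[\sigma0])+\kappa(U\cap[\sigma1])\right\}
\end{equation}
for clopen $U$, and by taking limits also for open $U$.

\begin{lemma}[Content of open sets]
\label{lem:kappa}
$\ACA$ proves the following for open sets $U,V\In2^\IN$.
\begin{enumerate}
\item $\kappa(U\cup V)+\kappa(U\cap V)\leq\kappa(U)+\kappa(V)$.
\item $U$ has a cover of weight at most $\kappa(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By taking limits we may assume that $U$ and $V$ are unions of cylinders of length $L$.
We show by downward induction on $|\sigma|\leq L$ that $U\mapsto\kappa(U\cap[\sigma])$ satisfies the
inequality on such sets. For $|\sigma|=L$ equality holds. The inequality is preserved by sums.
It is also preserved when a monotone function $f$ is replaced by $\min(w,f)$ for a constant $w$:
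if $f(U)\geq w$ or $f(V)\geq w$, this follows from monotonicity, and otherwise it follows from
the inequality for $f$. Now apply \eqref{eq:recursion}.

(2) Let $W$ be the set of minimal strings $\sigma$ with $\kappa(U\cap[\sigma])=2^{-s|\sigma|}$. Every $\sigma$ with
$[\sigma]\In U$ satisfies this equation, so $W$ covers $U$. If $\sigma$ has no prefix in $W$, then the
minimum in \eqref{eq:recursion} is the second term. By induction on $L$, the members of $W$ of
length at most $L$ therefore have total weight at most $\kappa(U)$.
\end{proof}

The next lemma takes the place of the classical increasing sets lemma. It makes no
reference to the sets that are being covered.

\begin{lemma}[Merging covers]
\label{lem:merge}
Let $(U_m)_m$ be open sets with $\kappa(U_m)\leq b$ for all $m$, and let $\varepsilon>0$. Then there is an
open set $U$, uniformly arithmetical in these data, such that $\kappa(U)\leq b+\varepsilon$ and
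$\bigcap_{m\geq n}U_m\In U$ for every $n$. This is provable in $\ACA$.
\end{lemma}
\begin{proof}
Let $b_n\leq b$ be the infimum of $\kappa(V)$, where $V$ ranges over the intersections of finitely many
(and at least one) of the sets $U_m$ with $m\geq n$. Let $V_n$ be the first such intersection with
$\kappa(V_n)<b_n+\varepsilon2^{-n-1}$. Put $W_n:=V_0\cup\cdots\cup V_n$ and $U:=\bigcup_nW_n$. Then $U$ contains each
$\bigcap_{m\geq n}U_m$.

The set $V_n\cap V_{n+1}$ is one of the intersections in the definition of $b_n$, so
$\kappa(W_n\cap V_{n+1})\geq b_n$. By Lemma~\ref{lem:kappa}(1),
\[\kappa(W_{n+1})-b_{n+1}\leq\kappa(W_n)-b_n+\varepsilon2^{-n-2}.\]
By induction $\kappa(W_n)\leq b_n+\varepsilon(1-2^{-n-1})$, and hence $\kappa(U)\leq b+\varepsilon$.
\end{proof}

\begin{theorem}[Analytic sets in $\ATR$]
\label{thm:davies}
$\ATR$ proves that every analytic set $A\In2^\IN$ with $\HH^s(A)>0$ has a closed subset $E$ with
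$0<\HH^s(E)<\infty$.
\end{theorem}
\begin{proof}
Let $A$ be the projection of $[S]$, where $S$ is a tree on $2\times\IN$, and let $A$ have content at
least $2c>0$. For $\gamma\in\IN^k$ consider the clopen set
\[Q_\gamma:=\{x:(x|_k,\rho)\in S\text{ for some }\rho\in\IN^k\text{ with }\rho(i)\leq\gamma(i)\text{ for all }i<k\}.\]
Since $Q_{\gamma m}\In Q_\gamma$, the set $\TT:=\{\gamma:\kappa(Q_\gamma)\geq c\}$ is a tree.

Suppose that $\TT$ has no path. Let $\TT^+$ consist of the empty string and all immediate
successors of members of $\TT$. This tree has no path either, so its Kleene--Brouwer order is a
well-order. By arithmetical transfinite recursion we define open sets $U_\gamma$ for $\gamma\in\TT^+$.
If $\gamma\notin\TT$, let $U_\gamma:=Q_\gamma$. If $\gamma\in\TT$, let $U_\gamma$ be obtained from $(U_{\gamma m})_m$ by the
construction of Lemma~\ref{lem:merge} with $\varepsilon=c\,2^{-|\gamma|-2}$. Arithmetical transfinite
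induction gives
\[\kappa(U_\gamma)\leq c+c\,2^{-|\gamma|-1}.\]
Fix $(x,y)\in[S]$. A second induction shows that $x\in U_\gamma$ whenever $y(i)\leq\gamma(i)$ for all $i<|\gamma|$.
For $\gamma\notin\TT$ this is the definition of $Q_\gamma$. For $\gamma\in\TT$ the induction hypothesis gives
$x\in U_{\gamma m}$ for all $m\geq y(|\gamma|)$, and so $x\in U_\gamma$. Thus the open set attached to the empty
string contains $A$. By Lemma~\ref{lem:kappa}(2), $A$ has a cover of weight at most $3c/2$, a
contradiction.

Hence $\TT$ has a path $g$. Let $F:=\bigcap_kQ_{g|_k}$. By K\H{o}nig's Lemma $F\In A$. By compactness
every cover of $F$ has a finite subfamily that covers some $Q_{g|_k}$, so $F$ has content at least $c$.
Now apply Theorem~\ref{thm:upper}.
\end{proof}

\section{$G_\delta$ Sets}
\label{sec:Gdelta}

For the reversal we use that, when $s<1$, a set of positive $\HH^s$--measure can have
infinitely many digits that carry no measure. We write a path of a tree into these digits. The
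remaining digits range over a Lebesgue null set that depends on the path.

Let $\lambda$ denote the uniform measure on $2^\IN$. Fix pairwise disjoint finite sets
$R_{n,m}\In\IN$ with $|R_{n,m}|=n$. For $f\in\IN^\IN$ put
\[G_{n,m}:=\{z\in2^\IN:z(i)=0\text{ for all }i\in R_{n,m}\},\qquad
N_f:=\bigcap_k\bigcup_{n\geq k}G_{n,f(n)}.\]
The sets $G_{n,m}$ are independent and $\lambda(G_{n,m})=2^{-n}$. The following lemma is an arithmetical
version of the category argument of Bartoszy\'nski \cite{Bar84} and of Raisonnier and
Stern \cite{RS85} on the additivity of measure.

\begin{lemma}[Domination]
\label{lem:domination}
$\ACA$ proves that for every open $U\In2^\IN$ with $\lambda(U)<1$ there is a function $g$ such that,
whenever $N_f\In U$, we have $f(n)\leq g(n)$ for all but finitely many $n$.
\end{lemma}
\begin{proof}
Let $K:=\{\tau:\lambda([\tau]\setminus U)>0\}$. This is a non-empty tree without dead ends, and
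$[K]\cap U=\emptyset$. For $\tau\in K$ and $n\in\IN$ let
\[D(\tau,n):=\{m:\lambda(([\tau]\cap G_{n,m})\setminus U)=0\}.\]
If this set has at least $d$ elements, then $0<\lambda([\tau]\setminus U)\leq(1-2^{-n})^d$ by independence.
So it is finite. Let $g(n)$ be the least upper bound of the sets $D(\tau,n)$ with $\tau\in K$ and
$|\tau|\leq n$.

Suppose that $N_f\In U$. The tree $K$ gives positive information on $[K]$, so the Baire Category
Theorem applies in this space. As $[K]\cap N_f=\emptyset$, there is $k$ such that $\bigcup_{n\geq k}G_{n,f(n)}$ is
not dense in $[K]$. Thus there is $\tau\in K$ such that $[K]\cap[\tau]\cap G_{n,f(n)}=\emptyset$ for all $n\geq k$.
For these $n$, the clopen set $[\tau]\cap G_{n,f(n)}$ is a finite union of cylinders $[\rho]$ with $\rho\notin K$, and
so $f(n)\in D(\tau,n)$. Hence $f(n)\leq g(n)$ for all $n\geq\max(k,|\tau|)$.
\end{proof}

\begin{proposition}[Reversal]
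\label{prop:reversal}
Over $\ACA$, Theorem~\ref{thm:classical} for $G_\delta$ subsets of $2^\IN$ and any one $s\in(0,1)$ implies
$\ATR$.
\end{proposition}
\begin{proof}
Let $(T_i)_i$ be trees on $\IN$, each with at most one path. Choose $I\In\IN$ with
$|I\cap[0,k)|=\lfloor sk\rfloor$ for all $k$, and let $J:=\IN\setminus I$. Both sets are infinite. For a sequence or
string $x$, let $x_I$ and $x_J$ be its subsequences at the positions in $I$ and $J$. For every string $\sigma$,
\begin{equation}
\label{eq:projection}
2^{-s|\sigma|}\leq\lambda([\sigma_I])\leq2\cdot2^{-s|\sigma|}.
\end{equation}
Let $A$ be the set of all $x\in2^\IN$ such that
\[x_J=1^j0\,1^i0\,1^{f(0)}0\,1^{f(1)}0\cdots\quad\text{and}\quad x_I\in N_f\]
for some $j,i\in\IN$ and some path $f$ of $T_i$. If $x_J$ has infinitely many zeros, then $j$, $i$ and $f$
can be computed from $x$. So $A$ is a $G_\delta$ set. Let $A_{j,i}$ be the part of $A$ with given $j$ and $i$.

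{\em Every closed subset of $A$ has content zero.} If $A_{j,i}\neq\emptyset$, then $T_i$ has a unique path $f$,
and all $x\in A_{j,i}$ have the same $x_J$. For each $n$, the set of $x$ with this $x_J$ and with
$x_I\in G_{n,f(n)}$ is covered by $2^{\lfloor sL\rfloor-n}$ cylinders of length $L$, for any sufficiently large $L$.
Their total weight is at most $2^{-n}$. Taking the union over $n\geq k$ gives a cover of $A_{j,i}$ of
weight at most $2^{1-k}$. If $E\In A$ is closed, then compactness shows that $E$ meets only finitely
many of the sets $A_{j,i}$, each in a closed set. Each of these closed sets has finite covers of
arbitrarily small weight, and hence so does $E$.

By the assumed theorem, it follows that $\HH^s(A)$ has an upper bound $C$.

{\em There is an open set $U$ with $\lambda(U)<1$ that contains $N_f$ for every path $f$ of every $T_i$.}
Choose an integer $M>2C$, and choose $n$ larger than the first $M$ elements of $J$. Let $V$ be an
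$n$--cover of $A$ of weight less than $C$. For $j<M$ let $V_j$ be the set of $\sigma\in V$ such that $\sigma_J$ begins
with $1^j0$. These sets are pairwise disjoint, and $V_j$ covers $\bigcup_iA_{j,i}$. Fix $j$ such that $V_j$ has
weight less than $1/2$, and put $U:=\bigcup_{\sigma\in V_j}[\sigma_I]$. By \eqref{eq:projection} we have $\lambda(U)<1$.
If $f$ is a path of $T_i$ and $z\in N_f$, then $z=x_I$ for some $x\in A_{j,i}$. So $z\in U$.

Let $g$ be given by Lemma~\ref{lem:domination}. Then $T_i$ has a path if and only if there is $\sigma\in T_i$
that has infinitely many extensions $\rho\in T_i$ with $\rho(n)\leq g(n)$ for $|\sigma|\leq n<|\rho|$. One direction
holds by the choice of $g$, and the other by K\H{o}nig's Lemma. This condition is arithmetical, so
$\{i:T_i\text{ has a path}\}$ exists. By Fact~\ref{fact:systems}, $\ATR$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
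Theorem~\ref{thm:davies} shows that (1) implies (2). Every $G_\delta$ set is analytic, so (2) implies (3).
Over $\WKL$, statement (3) includes the case of closed sets, so it implies $\ACA$ by
Theorem~\ref{thm:closed}(2). It then implies (1) by Proposition~\ref{prop:reversal}.
\end{proof}

\section{Conclusion}

Figure~\ref{fig:summary} collects the classifications. The strength of the theorem changes
between $F_\sigma$ sets and $G_\delta$ sets. For closed sets it does not increase when Cantor space is
replaced by an arbitrary compact metric space.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[every node/.style={fill=black!10}]
\node (ATR) at (0,1.5) {$\ATR$};
\node (GD) at (3,1.5) {$G_\delta$ in $2^\IN$};
\node (AN) at (6,1.5) {analytic in $2^\IN$};
\node (ACA) at (0,0) {$\ACA$};
\node (CL) at (3,0) {closed in $2^\IN$};
\node (FS) at (6,0) {$F_\sigma$ in $2^\IN$};
\node (ME) at (9.3,0) {closed in compact $X$};
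\foreach \from/\to in {ATR/GD,GD/AN,ACA/CL,CL/FS,FS/ME}
  \draw[<->,thick] (\from) -- (\to);
\draw[->,thick] (ATR) -- (ACA);
\end{tikzpicture}
\end{center}
\caption{Theorem~\ref{thm:classical} for $0<s<1$ and different classes of sets. Arrows denote
implications over $\WKL$.}
\label{fig:summary}
\end{figure}

Two questions remain. The proof of Lemma~\ref{lem:kappa}(1) uses the tree structure of Cantor
space, so it does not cover the full theorem of Howroyd.

\begin{question}
Does $\ATR$ prove Theorem~\ref{thm:classical} for analytic subsets of arbitrary compact metric spaces?
\end{question}

The sets of Section~\ref{sec:zeros} have Hausdorff dimension exactly $s$ whenever the range of $a$ is
not computable from $a$ and $s$. Indeed, a linear lower bound on $v$ would let us compute this range.

\begin{question}
What is the strength of Theorem~\ref{thm:classical} for closed sets of Hausdorff dimension strictly
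greater than $s$?
\end{question}

\end{document}
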